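\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\mt}{\land}
\newcommand{\jn}{\lor}
\newcommand{\eq}{\approx}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Cg}{\mathrm{Cg}}
\newcommand{\mdl}[1]{\models_{#1}}
\newcommand{\lgc}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\F}{\m{F}}
\newcommand{\x}{\overline{x}}
\newcommand{\y}{\overline{y}}
\newcommand{\z}{\overline{z}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bd}{\blacklozenge}
\newcommand{\cat}{{}^\frown}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
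\newtheorem{Example}[Theorem]{Example}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\begin{frontmatter}

\title{Coherence without Canonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kowalski and Metcalfe proved that, in a coherent variety, the iterates of a decreasing monotone term stabilize if the variety satisfies a fixpoint embedding condition. We replace this condition by one that is necessary and sufficient and applies to each subvariety separately. Closure under canonical extensions is then removed from their theorems on cyclic Boolean algebras with operators, double-Heyting algebras, and lattices. We also prove, with no assumption on completions, that coherent varieties of Boolean algebras with finitely many operators have equationally definable principal meets, that a coherent extension of $\lgc{S4}$ is locally tabular or contained in $\lgc{Grz.2}$, and that no variety of residuated lattices containing $\Z\wr\Z$ is coherent. Finally, we show that coherence alone does not imply equationally definable principal congruences for modal algebras: continuum many Kripke complete modal logics admit uniform deductive interpolation without being weakly transitive.
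\end{abstract}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Pitts' uniform interpolation theorem for intuitionistic logic~\cite{Pit92} led to a general study of the elimination of variables from equational consequence~\cite{GZ02,vGMT17}. Kowalski and Metcalfe~\cite{KM19} identified the finiteness condition involved as coherence, considered earlier by Wheeler~\cite{Whe76}: finite presentability passes to finitely generated subalgebras. A variety that is not coherent has neither right uniform deductive interpolation nor a model completion.

The main tool for refuting coherence is the general criterion of~\cite[Theorem~3.1]{KM19}, extended to terms with parameters in~\cite[Theorem~3.1]{KM18}. It says that a decreasing monotone term is $n$-potent in a coherent variety, provided that the variety satisfies a fixpoint embedding condition (FE). The condition is verified in these papers by means of completions. Thus a coherent variety of Boolean algebras with finitely many operators has equationally definable principal congruences (EDPC) if it is closed under canonical extensions~\cite{KM19}. A coherent modal logic is weakly transitive if it is strongly Kripke complete, and cannot have arbitrarily long finite chains as frames if it is countably canonical~\cite{KM18}. Metcalfe and Reggio~\cite{MR23} obtain EDPC for a range of varieties without using completions, but from the stronger hypothesis that a model completion exists. Our subject is what follows from coherence alone.

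In Section~\ref{s:coherence}, we relate coherence to the solvability of equations in extensions. In Section~\ref{s:criterion}, we turn the criterion into an equivalence (Theorem~\ref{t:general}). A decreasing monotone term is $n$-potent in a subvariety $\W$ of a coherent variety $\V$ exactly when fixpoints can be interpolated, in extensions belonging to $\V$, over the finitely generated subdirectly irreducible members of $\W$. This contains both earlier criteria, and shows that the failures of coherence they detect are inherited by larger varieties. In Section~\ref{s:fixpoints}, we describe two settings where the required fixpoints always exist.

In Section~\ref{s:cases}, we deduce that the results of~\cite{KM19} on cyclic varieties, double-Heyting algebras, and lattices hold without closure under canonical extensions. Three further theorems use other systems of equations. Every coherent variety of Boolean algebras with finitely many operators has equationally definable principal meets (Theorem~\ref{t:bao}). Every coherent extension of $\lgc{S4}$ is locally tabular or contained in $\lgc{Grz.2}$ (Theorem~\ref{t:s4}), which determines the coherent extensions of finite width. No variety of residuated lattices containing the lattice-ordered group $\Z\wr\Z$ is coherent (Theorem~\ref{t:rl}).

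In Section~\ref{s:example}, we show that the fixpoint hypothesis cannot be omitted altogether, even for the term $x\mt\Box x$ in modal algebras. We construct continuum many varieties, each generated by the complex algebra of one Kripke frame, that admit left and right uniform deductive interpolation but lack EDPC (Theorem~\ref{t:example}). In particular, strong Kripke completeness cannot be weakened to Kripke completeness in the theorem of~\cite{KM18} quoted above.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Uniform Deductive Interpolation and Coherence}\label{s:coherence}

Let $\V$ be a variety, with free algebra $\F(\x)$ over $\x$. The letters $\x,\y,\z$ stand for disjoint finite sets of variables, and $\y$ is non-empty if the signature has no constants. We write $\Si\mdl{\V}\De$ if every assignment in a member of $\V$ that satisfies the equations in $\Si$ satisfies those in $\De$. By compactness, a consequence of $\Si$ is a consequence of a finite subset of $\Si$.

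A \emph{projection} of $\Si(\x,\y)$ is a finite set of equations $\De(\y)$ such that
\[
\Si\mdl{\V}\eps \iff \De\mdl{\V}\eps \qquad\text{for all equations }\eps(\y).
\]

\begin{Theorem}[{\cite[Theorem~2.3 and Section~5.4]{KM19}}]\label{t:KM}
$\V$ is coherent if and only if every finite set of equations $\Si(\x,\y)$ has a projection.
\end{Theorem}

The variety admits \emph{right uniform deductive interpolation} if $\De$ can always be chosen so that the equivalence holds for all $\z$ and all equations $\eps(\y,\z)$. It admits \emph{left uniform deductive interpolation} if for each finite $\De(\y,\z)$ there is a finite $\Pi(\y)$ such that $\Si\mdl{\V}\De$ is equivalent to $\Si\mdl{\V}\Pi$ for all $\Si(\x,\y)$; see~\cite{vGMT17}.

Let $\ov{a}$ be an assignment of $\y$ in $\m{A}\in\V$. We call $\Si(\x,\y)$ \emph{$\V$-solvable over $(\m{A},\ov{a})$} if $\m{A}$ has an extension $\m{B}\in\V$ with $\m{B}\models\Si(\ov{b},\ov{a})$ for some $\ov{b}$. The following observation is familiar from work on model completions (cf.~\cite{Whe76,GZ02}).

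\begin{Lemma}\label{l:solvable}
Let $\De(\y)$ be a projection of $\Si(\x,\y)$.
\begin{enumerate}
\item[(a)] If $\Si$ is $\V$-solvable over $(\m{A},\ov{a})$, then $\m{A}\models\De(\ov{a})$.
\item[(b)] The converse holds if $\ov{a}$ generates $\m{A}$ and $\V$ has the congruence extension property.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) holds because $\Si\mdl{\V}\De$. For (b), let $\m{C}=\F(\x,\y)/\Cg(\Si)$. The subalgebra $\m{D}$ of $\m{C}$ generated by $\y$ is presented by $\De$, so $\y\mapsto\ov{a}$ extends to a homomorphism from $\m{D}$ onto $\m{A}$. Extend its kernel to a congruence $\Psi$ of $\m{C}$. Then $\m{A}$ embeds into $\m{C}/\Psi$, where the images of $\x$ solve $\Si$.
\end{proof}

The next lemma lets us use the coherence of $\V$ inside a subvariety that need not be coherent itself.

\begin{Lemma}\label{l:transfer}
Let $\W$ be a subvariety of a coherent variety $\V$. Let $\Si(\x,\y)$ be finite and let $\Si\mdl{\V}\Pi(\y)$. Suppose that $\Si$ is $\V$-solvable over $(\m{A},\ov{a})$ whenever $\m{A}\in\W$ is subdirectly irreducible, is generated by $\ov{a}$, and satisfies $\Pi(\ov{a})$. Then $\Pi_0\mdl{\W}\Pi$ for some finite $\Pi_0\subseteq\Pi$.
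\end{Lemma}

\begin{proof}
Let $\De$ be a projection of $\Si$ in $\V$, so that $\De\mdl{\V}\Pi$. Suppose that $\ov{a}$ satisfies $\Pi$ in a member of $\W$. By the hypothesis and Lemma~\ref{l:solvable}(a), the image of $\ov{a}$ satisfies $\De$ in every subdirectly irreducible quotient of the subalgebra generated by $\ov{a}$. This subalgebra is a subdirect product of those quotients, so $\ov{a}$ satisfies $\De$. Hence $\Pi\mdl{\W}\De$. Since $\De$ is finite, $\Pi_0\mdl{\W}\De$ for some finite $\Pi_0\subseteq\Pi$, and then $\Pi_0\mdl{\W}\Pi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A General Criterion}\label{s:criterion}

For a term $t(x,\ov{u})$, put $t^0(x,\ov{u})=x$ and $t^{k+1}(x,\ov{u})=t(t^k(x,\ov{u}),\ov{u})$. The term is \emph{$n$-potent} in a variety that satisfies $t^{n+1}(x,\ov{u})\eq t^n(x,\ov{u})$.

\begin{Theorem}\label{t:general}
Let $\V$ be a coherent variety with a term-definable meet-semilattice reduct, and let $t(x,\ov{u})$ satisfy
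\[
\V\models t(x,\ov{u})\le x \quad\text{and}\quad \V\models x\le y\,\Rightarrow\, t(x,\ov{u})\le t(y,\ov{u}).
\]
The following are equivalent for every subvariety $\W$ of $\V$:
\begin{enumerate}
\item[(1)] $t$ is $n$-potent in $\W$ for some $n\in\N$.
\item[(2)] Whenever a subdirectly irreducible $\m{A}\in\W$ is generated by elements $a,b,\ov{c}$ with $b\le t^k(a,\ov{c})$ for all $k\in\N$, there are an extension $\m{B}\in\V$ of $\m{A}$ and $d\in B$ such that
\[
b\le d\le a\quad\text{and}\quad t(d,\ov{c})=d.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
If (1) holds, then (2) holds with $\m{B}=\m{A}$ and $d=t^n(a,\ov{c})$. For the converse, we take the sets of equations used in~\cite{KM19,KM18},
\[
\Si=\{y\le x,\ x\le z,\ x\eq t(x,\ov{u})\},\qquad
\Pi=\{y\le t^k(z,\ov{u})\mid k\in\N\},
\]
where $x$ is the variable to be eliminated. Monotonicity gives $\Si\mdl{\V}\Pi$, and (2) is the remaining hypothesis of Lemma~\ref{l:transfer}. So a finite subset of $\Pi$ entails $\Pi$ in $\W$. As $t$ is decreasing, there is an $n$ with
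\[
\{y\le t^n(z,\ov{u})\}\mdl{\W} y\le t^{n+1}(z,\ov{u}).
\]
Substituting $t^n(z,\ov{u})$ for $y$ gives (1).
\end{proof}

Condition (FE) for $\W$ and $t$ requires that, for every finitely generated $\m{A}\in\W$ and $a,\ov{c}$ in $A$, the meet $\bigwedge_k t^k(a,\ov{c})$ exist and be a fixpoint of $t(-,\ov{c})$ in some extension of $\m{A}$ in $\W$. This meet can serve as $d$ in (2). The case $\W=\V$ of the next corollary is therefore the criterion of~\cite{KM19} and, up to order duality, that of~\cite{KM18}.

\begin{Corollary}\label{c:hereditary}
Let $\V$ and $t$ be as in Theorem~\ref{t:general}. In each subvariety of $\V$ satisfying (FE), the term $t$ is $n$-potent for some $n\in\N$.
\end{Corollary}

\begin{Example}\label{e:s43}
The term $x\jn\Box(u_1\jn\Box(u_2\jn x))$ is increasing and monotone in all modal algebras. By~\cite[Section~4.2]{KM18}, it satisfies the dual of (FE) in the variety of $\lgc{S4.3}$-algebras and is not $n$-potent there for any $n$. The dual of Corollary~\ref{c:hereditary} shows that no normal modal logic contained in $\lgc{S4.3}$ is coherent, whether or not it is canonical or Kripke complete.
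\end{Example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Fixpoints without Canonical Extensions}\label{s:fixpoints}

We give two sets of assumptions under which condition (2) of Theorem~\ref{t:general} is automatic. The first uses the classical fact that completion by filters preserves identities between order-preserving operations (cf.~\cite{Blo76}).

\begin{Proposition}\label{p:monotone}
Let $\V$ be a coherent variety with a term-definable meet-semilattice reduct, all of whose basic operations are order-preserving. Then each term $t(x,\ov{u})$ with $\V\models t(x,\ov{u})\le x$ is $n$-potent in $\V$ for some $n$.
\end{Proposition}

\begin{proof}
For $\m{A}\in\V$, let $\m{B}$ consist of the non-empty, downward directed upsets of $\m{A}$, with operations
\[
f(F_1,\dots,F_r)={\uparrow}\{f(a_1,\dots,a_r)\mid a_i\in F_i\}.
\]
By induction, this formula holds for every term $f$: different elements of $F_i$ chosen for different occurrences of a variable can be replaced by a common lower bound in $F_i$. Hence $\m{B}\in\V$. The order of $\m{B}$ is reverse inclusion, and $a\mapsto{\uparrow}a$ embeds $\m{A}$ into $\m{B}$. If $b\le t^k(a,\ov{c})$ for all $k$, then $D={\uparrow}\{t^k(a,\ov{c})\mid k\in\N\}$ lies between $b$ and $a$, and
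\[
t(D,\ov{c})={\uparrow}\{t^{k+1}(a,\ov{c})\mid k\in\N\}=D.
\]
So Theorem~\ref{t:general} applies.
\end{proof}

In the second setting, no extension is needed. Let $\W$ be a variety with a bounded lattice reduct and a unary term $\neg$ such that $\neg b=1$ implies $b=0$. Call a unary term $t$ \emph{symmetric} in $\W$ if there is an $m\ge1$ such that, for all $\m{A}\in\W$ and $p,q\in A$:
\begin{enumerate}
\item[(S1)] $t$ is decreasing and preserves $\mt$ and $1$, and the congruence lattice of $\m{A}$ is isomorphic to the lattice of filters closed under $t$;
\item[(S2)] $p\le t(q)$ implies $\neg p\jn q=1$;
\item[(S3)] $p\jn t^m(q)=1$ implies $t(p)\jn q=1$.
\end{enumerate}

\begin{Lemma}\label{l:disjoint}
Let $\m{A}$ be subdirectly irreducible and satisfy (S1). If $t^k(p)\jn t^k(q)=1$ for all $k\in\N$, then $p=1$ or $q=1$.
\end{Lemma}

\begin{proof}
The filters ${\uparrow}\{t^k(p)\mid k\in\N\}$ and ${\uparrow}\{t^k(q)\mid k\in\N\}$ are closed under $t$ and intersect in $\{1\}$, so one of them is $\{1\}$.
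\end{proof}

\begin{Proposition}\label{p:symmetric}
Let $\V$ and $t(x)$ be as in Theorem~\ref{t:general}, and let $t$ be symmetric in a subvariety $\W$, with respect to the same order. Then there is an $n$ such that $t^n(a)=0$ for all subdirectly irreducible $\m{A}\in\W$ and all $a\in A\setminus\{1\}$.
\end{Proposition}

\begin{proof}
Let $\m{A}\in\W$ be subdirectly irreducible, and suppose that $b\le t^k(a)$ for all $k$. By (S2), $\neg b\jn t^{mk+k}(a)=1$, and $k$ applications of (S3) give $t^k(\neg b)\jn t^k(a)=1$. By Lemma~\ref{l:disjoint}, $b=0$ or $a=1$. So condition (2) of Theorem~\ref{t:general} holds with $\m{B}=\m{A}$ and $d\in\{0,1\}$, and $t$ is $n$-potent in $\W$ for some $n$. For any $a\ne1$, we may now take $b=t^n(a)$ in the preceding argument, and obtain $t^n(a)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Case Studies}\label{s:cases}

We now revisit the four families studied in~\cite{KM19}, together with the interior algebras considered in~\cite{KM18}. Modal logics are always normal, and a logic is called coherent if its variety is.

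\subsection{Varieties of Boolean algebras with operators}

Fix a finite set $\mathcal{O}$ of operators, each preserving $\jn$ and $0$ in every coordinate. Let $\bd x$ be the join of $x$ and all terms $f(1,\dots,1,x,1,\dots,1)$ with $f\in\mathcal{O}$, and let $\boxdot x=\neg\bd\neg x$. For modal algebras, $\boxdot x=x\mt\Box x$. We use the following standard facts (see~\cite{Jon93,KK06}). The term $\boxdot$ satisfies (S1), with each congruence corresponding to its class of $1$. Hence every variety $\V$ of this signature has the congruence extension property, and
\begin{equation}\label{eq:ldt}
\{\f\eq1\}\mdl{\V}\psi\eq1 \iff \V\models\boxdot^k\f\le\psi\ \text{ for some }k\in\N.
\end{equation}
Moreover, $\V$ has EDPC if and only if it is \emph{weakly transitive}, that is, $\boxdot$ is $n$-potent in $\V$ for some $n$.

We call a variety \emph{cyclic} if it satisfies $x\le\boxdot\bd^m x$ for some $m\ge1$. This includes the varieties in which $\bd$ has a term-definable conjugate $g$, such as varieties of tense algebras. Indeed, such a variety satisfies $x\le\boxdot g(x)$ and $g(0)\eq0$, and the latter yields $g(x)\le\bd^mx$ for some $m$ by~\eqref{eq:ldt}.

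\begin{Theorem}\label{t:bao}
Let $\V$ be a coherent variety of Boolean algebras with finitely many operators.
\begin{enumerate}
\item[(a)] Every subvariety of $\V$ that is closed under canonical extensions has EDPC.
\item[(b)] Every cyclic subvariety of $\V$ is a discriminator variety.
\item[(c)] $\V$ has equationally definable principal meets. More precisely, there is an $n\in\N$ such that for all $\m{A}\in\V$ and $a,b\in A$,
\[
\Cg(a,1)\cap\Cg(b,1)=\Cg(\boxdot^na\jn\boxdot^nb,\,1).
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) In a canonical extension, $\boxdot$ preserves arbitrary meets. So the subvariety satisfies (FE), and Corollary~\ref{c:hereditary} applies.

(b) Condition (S2) is clear for $\boxdot$. If $p\jn\boxdot^mq=1$, then $\bd^m\neg q\le p$, so $\neg q\le\boxdot\bd^m\neg q\le\boxdot p$. This proves (S3). Take $n$ from Proposition~\ref{p:symmetric} and put $s=\boxdot^n(x\leftrightarrow y)$. In a subdirectly irreducible member, $s$ has value $1$ if $x=y$ and $0$ otherwise. So $(s\mt z)\jn(\neg s\mt x)$ is a discriminator term.

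(c) Let
\begin{align*}
\Si&=\{x\eq\boxdot x,\ \neg x\eq\boxdot\neg x,\ x\le y,\ \neg x\le z\},\\
\Pi&=\{\boxdot^ky\jn\boxdot^kz\eq1\mid k\in\N\}.
\end{align*}
Then $\Si\mdl{\V}\Pi$. If $a,b$ satisfy $\Pi$ in a subdirectly irreducible algebra, then $a=1$ or $b=1$ by Lemma~\ref{l:disjoint}, and $\Si$ is solved by $x=1$ or $x=0$, respectively. By Lemma~\ref{l:transfer}, $\{\boxdot^ny\jn\boxdot^nz\eq1\}\mdl{\V}\Pi$ for some $n$.

Now let $\m{A}\in\V$ and $a,b\in A$. Applying this consequence in the quotient by $\Cg(\boxdot^na\jn\boxdot^nb,1)$, we see that the filter of this congruence contains every $\boxdot^ka\jn\boxdot^kb$. These elements generate the filter of $\Cg(a,1)\cap\Cg(b,1)$, which gives one inclusion. The other is immediate.
\end{proof}

Part (b) removes the canonicity hypothesis from~\cite[Corollary~5.3]{KM19}. Part (c) is an analogue of Chase's result that finitely generated ideals of a coherent ring have finitely generated intersections~\cite{Cha60}. It gives a test for the failure of coherence that needs only soundness with respect to some frames.

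\begin{Corollary}
For each coherent modal logic $\lgc{L}$ there is an $n$ with the following property. In any Kripke frame for $\lgc{L}$, two points that are reachable from a common point are reachable in at most $n$ steps from some common point.
\end{Corollary}

\begin{proof}
Take $n$ from the proof of Theorem~\ref{t:bao}(c), and let $a,b$ be the complements of the two singletons. Then $\boxdot^ka\jn\boxdot^kb=1$ if and only if no point reaches both given points in at most $k$ steps.
\end{proof}

\subsection{Varieties of interior algebras}

Interior algebras, the algebras of $\lgc{S4}$, have EDPC, so Theorem~\ref{t:bao} gives no information about them. Coherence is nevertheless very restrictive here.

For a poset $P$, let $P^+$ be its complex algebra, in which $\Diamond X$ is the downset generated by $X$. If $Q$ is a p-morphic image of $P$, then $Q^+$ embeds into $P^+$. By a theorem of Maksimova~\cite{Mak75}, a variety of interior algebras that is not locally finite contains $P^+$ for every finite chain $P$. The variety of the logic $\lgc{Grz.2}$ is generated by the algebras $P^+$, where $P$ is a finite poset with least and greatest elements. See~\cite{CZ97} for both facts.

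We will pass from chains to trees. Maksimova's study of interpolation~\cite{Mak79} obtains trees by amalgamation. We do not assume amalgamation, and use instead that a finite set of equations cannot detect the first colour of a long periodically coloured chain.

Write $\oplus$ for the ordinal sum of posets, with the left summand below the right, and $nP$ for the ordinal sum of $n$ copies of $P$. Let $\bullet$ be the one-element poset, and let $P^{(m)}$ be the disjoint union of $m$ copies of $P$ with a new least element.

\begin{Lemma}\label{l:fork}
Let $\V$ be a coherent variety of interior algebras, $P$ a finite non-empty poset, and $m\ge2$. If $(nP\oplus\bullet)^+\in\V$ for all $n\ge1$, then $(rP^{(m)}\oplus\bullet)^+\in\V$ for all $r\ge1$.
\end{Lemma}

\begin{proof}
Fix $r$. For a tuple $\ov{n}=(n_1,\dots,n_r)$ of positive integers, let
\[
Q(\ov{n})=\{w_1\}\oplus n_1P\oplus\{w_2\}\oplus\dots\oplus\{w_r\}\oplus n_rP\oplus\{w_{r+1}\}.
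\]
Collapsing $r$ copies of $P$ to points shows that $Q(\ov{n})$ is a p-morphic image of some $nP\oplus\bullet$. Hence $Q(\ov{n})^+\in\V$. Number the copies of $P$ in the segment $n_iP$ by $1,\dots,n_i$ \emph{from the top down}, and write $(i,l,p)$ for the point $p$ of copy $l$. Let $\y$ consist of variables $y_i$ for $1\le i\le r+1$ and $z_{ijp}$ for $1\le i\le r$, $j\in\Z/m\Z$, and $p\in P$. We interpret them by
\[
y_i=\{w_i\},\qquad z_{ijp}=\{(i,l,p)\mid l\equiv j \bmod m\}.
\]

These sets generate $Q(\ov{n})^+$. To see this, note first that the $i$th segment is $Z_i=\bigvee_{j,p}z_{ijp}$. If $X$ is the union of its copies $l,\dots,n_i$ and $j\equiv l$, then copy $l$ is $X\mt\neg\Diamond(X\mt\neg\bigvee_pz_{ijp})$, because $m\ge2$. By induction on $l$, every copy is generated, and hence so is every singleton.

\medskip\noindent
\emph{Claim.} An equation in $\y$ of modal depth at most $K$ has the same truth value in all $Q(\ov{n})^+$ with $n_1,\dots,n_r\ge(K+1)m$.

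\medskip
Let $\ov{n},\ov{n}'$ be two such tuples. For $k\le K$, define a relation $\sim_k$ between $Q(\ov{n})$ and $Q(\ov{n}')$ by $w_i\sim_kw_i$ and
\[
(i,l,p)\sim_k(i,l',p)\iff l=l',\ \text{ or }\ l\equiv l' \bmod m\text{ and }l,l'>km.
\]
Related points satisfy the same variables. Put $l^{[k]}=l$ if $l\le(k+1)m$, and otherwise let $l^{[k]}$ be the integer in $(km,(k+1)m]$ congruent to $l$ modulo $m$. Then $(i,l,p)\sim_k(i,l^{[k]},p)$, so each point of either poset is $\sim_k$-related to a point of the other.

Suppose that $k<K$, $q\sim_{k+1}q'$, and $q\le v$. We find $v'\ge q'$ with $v\sim_kv'$. If $v=w_i$, take $v'=w_i$. If $v$ is in the same copy of $P$ as $q$, take the corresponding point in the copy of $q'$. Otherwise, write $v=(i,h,p)$ and take $v'=(i,h^{[k]},p)$. This is clearly above $q'$ if $q$ lies below the $i$th segment. If $q$ and $q'$ lie in copies $l$ and $l'$ of that segment, then $h<l$, and either $l'=l>h\ge h^{[k]}$ or $l'>(k+1)m\ge h^{[k]}$. So again $q'\le v'$. The same argument works with the two posets exchanged. By induction, $\sim_k$-related points agree on terms of depth at most $k$, and the claim follows.

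\medskip
For $S\subseteq\{1,\dots,r\}\times\Z/m\Z$, let $\Si_S$ consist of the following equations in new variables $x_{ijp}$, for $(i,j)\in S$ and $p\in P$:
\begin{equation}\label{eq:fork}
x_{ijp}\le z_{ijp},\qquad \Diamond x_{ijp}\eq\Diamond y_i\jn\bigvee_{q\le p}x_{ijq}.
\end{equation}
There are finitely many sets $S$, and each $\Si_S$ has a projection. By Lemma~\ref{l:solvable} and the claim, there is an $N$ such that the family
\[
\mathcal{S}=\{S\mid \Si_S\text{ is $\V$-solvable over }(Q(\ov{n})^+,\y)\}
\]
is the same for all $\ov{n}$ with entries at least $N$.

Clearly $\emptyset\in\mathcal{S}$. Given $S\in\mathcal{S}$ and $(i,j)\notin S$, choose such an $\ov{n}$ with $n_i\equiv j$. The equations~\eqref{eq:fork} for $(i,j)$ are solved in $Q(\ov{n})^+$ itself by $x_{ijp}=\{(i,n_i,p)\}$. These unknowns do not occur in $\Si_S$, so any extension that solves $\Si_S$ also solves $\Si_{S\cup\{(i,j)\}}$. Thus $S\cup\{(i,j)\}\in\mathcal{S}$. It follows that some $Q(\ov{n})^+$ has an extension $\m{B}\in\V$ with elements $x_{ijp}$ satisfying~\eqref{eq:fork} for all $i,j,p$.

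It remains to embed $(rP^{(m)}\oplus\bullet)^+$ into $\m{B}$. Denote the least element of the $i$th summand $P^{(m)}$, counted from below, by $o_i$, its other elements by $\langle i,j,p\rangle$, and the greatest element of the whole poset by $o_{r+1}$. Put
\[
a(\langle i,j,p\rangle)=x_{ijp},\quad a(o_1)=y_1,\quad
a(o_{i+1})=y_{i+1}\jn\Bigl(Z_i\mt\neg\bigvee_{j,p}x_{ijp}\Bigr).
\]
These elements are pairwise disjoint and have join $1$. They are non-zero, since $y_i\neq0$ and $\Diamond x_{ijp}\ge y_i$. From $y_i\le a(o_i)\le\Diamond y_i$ we get
\[
\Diamond a(o_i)=\Diamond y_i=y_1\jn Z_1\jn\dots\jn Z_{i-1}\jn y_i=\bigvee_{v\le o_i}a(v).
\]
Together with~\eqref{eq:fork}, this gives $\Diamond a(v)=\bigvee_{v'\le v}a(v')$ for every $v$. Hence $X\mapsto\bigvee_{v\in X}a(v)$ is the required embedding.
\end{proof}

\begin{Theorem}\label{t:s4}
A coherent variety of interior algebras is locally finite or contains all $\lgc{Grz.2}$-algebras.
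\end{Theorem}

\begin{proof}
Let $\V$ be coherent and not locally finite. Let $P$ be a finite poset with least and greatest elements, and put $m=\max(2,|P|)$. Define trees by $T_0=\bullet$ and $T_{h+1}=T_h^{(m)}$. The complex algebras of all finite chains lie in $\V$, so Lemma~\ref{l:fork} gives $(nT_h\oplus\bullet)^+\in\V$ for all $n\ge1$, by induction on $h$.

Map the root of $T_m$ to the least element of $P$. If a node is mapped to a non-maximal $p$, map its $m$ children onto $\{q\mid q>p\}$. If it is mapped to the greatest element, map its children there too. All leaves are then mapped to the greatest element, as $|P|\le m$. Sending $\bullet$ to the same element gives a p-morphism from $T_m\oplus\bullet$ onto $P$. Hence $P^+\in\V$.
\end{proof}

Locally finite varieties are coherent, and the finite rooted frames for $\lgc{Grz.2}$ contain arbitrarily large antichains. This yields a complete answer in finite width.

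\begin{Corollary}
An extension of $\lgc{S4}$ of finite width is coherent if and only if it is locally tabular. The same holds for every proper extension of $\lgc{Grz.2}$.
\end{Corollary}

In particular, $\lgc{S4.3Grz}$ is not coherent. This logic is noted in~\cite[Section~4.2]{KM18} to lie outside the scope of the theorem on finite chains proved there. The bound in Theorem~\ref{t:s4} is attained: $\lgc{Grz.2}$ has uniform interpolation~\cite{Mak14} and so, being transitive, is coherent.

\subsection{Varieties of double-Heyting algebras}

In a double-Heyting algebra, let $\neg x$ be the greatest element disjoint from $x$, and let ${\sim}x$ be the least element whose join with $x$ is $1$. The next result is~\cite[Theorem~5.6]{KM19} without closure under canonical extensions.

\begin{Theorem}
Every coherent variety of double-Heyting algebras is a discriminator variety.
\end{Theorem}

\begin{proof}
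The term $t(x)=\neg{\sim}x$ is decreasing and preserves $\mt$ and $1$, and congruences correspond to filters closed under $t$ by~\cite{Koh80}. So (S1) holds. If $p\le t(q)$, then ${\sim}q\le\neg p$, which gives (S2). Next,
\[
p\jn t(q)=1\iff{\sim}p\le\neg{\sim}q\iff{\sim}p\mt{\sim}q=0.
\]
The last condition is symmetric in $p$ and $q$, so (S3) holds with $m=1$. Take $n$ from Proposition~\ref{p:symmetric} and put $s=t^n(x\leftrightarrow y)$. As before, $(s\mt z)\jn(\neg s\mt x)$ is a discriminator term.
\end{proof}

\subsection{Varieties of residuated lattices}

Lattice-ordered groups ($\ell$-groups) form a variety of residuated lattices~\cite{GJKO07}. Its non-trivial members are unbounded, so none of its non-trivial subvarieties is closed under completions. We use three standard facts~\cite{Dar95}. Congruences of an $\ell$-group correspond to normal convex $\ell$-subgroups. If $a\jn b=\e$ for all $a\in X$ and $b\in Y$, then the convex $\ell$-subgroups generated by $X$ and $Y$ intersect trivially. Convex $\ell$-subgroups that intersect trivially commute elementwise.

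Let $\Z\wr\Z$ be the restricted wreath product, whose elements are pairs $(f,k)$ with $f\colon\Z\to\Z$ finitely supported and $k\in\Z$. It is an $\ell$-group in which $(f,k)\ge\e$ if and only if $k>0$, or $k=0$ and $f\ge0$ pointwise.

\begin{Lemma}\label{l:lgroup}
Let $\m{A}$ be a subdirectly irreducible $\ell$-group generated by $a,b,g$. If $g^{-k}ag^k\jn b=\e$ for all $k\in\Z$, then $a=\e$ or $b=\e$.
\end{Lemma}

\begin{proof}
Let $M$ and $M'$ be the convex $\ell$-subgroups generated by the conjugates of $a$ and of $b$, respectively, under powers of $g$. They intersect trivially and commute elementwise, so both are normalized by $a$, $b$, and $g$. If $s,s'$ normalize $M$ and $\e\le h\in M$, then
\[
\e\le(s\jn s')^{-1}h(s\jn s')\le s^{-1}hs\jn s'^{-1}hs'\in M,
\]
and likewise $(s\jn s')h(s\jn s')^{-1}\in M$. So the normalizer of $M$ is an $\ell$-subgroup, and must be all of $\m{A}$. The same holds for $M'$. By subdirect irreducibility, $M$ or $M'$ is trivial.
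\end{proof}

\begin{Theorem}\label{t:rl}
No variety of residuated lattices containing $\Z\wr\Z$ is coherent.
\end{Theorem}

\begin{proof}
Suppose that $\V$ is a coherent variety containing $\Z\wr\Z$, and let $\W$ be its subvariety of $\ell$-groups. Let $\Pi(y,z,u,v)$ consist of
\[
uv\eq vu\eq\e,\qquad v^kyu^k\jn z\eq\e,\qquad u^kyv^k\jn z\eq\e\qquad(k\in\N).
\]
Let $\Si$ consist of the following equations, with unknowns $u_1,u_2,v_1,v_2$:
\begin{gather*}
u\eq u_1u_2,\qquad v\eq v_2v_1,\qquad u_iv_i\eq v_iu_i\eq\e\quad(i=1,2),\\
u_2u_1\eq u_1u_2,\qquad u_2y\eq yu_2,\qquad y\le\e,\qquad (y\mt u_1\mt v_1)\jn z\eq\e.
\end{gather*}
Assume $\Si$ in a member of $\V$, and put $p=y\mt u_1\mt v_1$. Then $uv=vu=\e$ and $p^{2k+1}\le v_1^kyu_1^k=v^kyu^k\le\e$. Since $p,z\le\e$ and multiplication distributes over joins,
\[
\e=(p\jn z)^{2k+1}\le p^{2k+1}\jn z\le v^kyu^k\jn z\le\e.
\]
The same argument applies to $u^kyv^k$, so $\Si\mdl{\V}\Pi$.

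In a subdirectly irreducible member of $\W$ generated by a solution of $\Pi$, Lemma~\ref{l:lgroup} gives $y=\e$ or $z=\e$. Then $\Si$ is solved by $(u_1,u_2)=(\e,u)$ or $(u_1,u_2)=(u,\e)$, respectively, with $v_i=u_i^{-1}$. By Lemma~\ref{l:transfer}, a finite $\Pi_0\subseteq\Pi$ entails $\Pi$ in $\W$.

In $\Z\wr\Z$, let $y=(f,0)$, where $f$ is $-1$ at $0$ and zero elsewhere. Put $u=(0,1)$, $v=u^{-1}$, and $z=v^nyu^n$. For $k\in\Z$, we have $u^{-k}yu^k\jn z=\e$ if and only if $k\ne n$. For large $n$, this assignment satisfies $\Pi_0$ but not $\Pi$, a contradiction.
\end{proof}

\begin{Corollary}
The varieties of metabelian $\ell$-groups, normal-valued $\ell$-groups, cancellative residuated lattices, GMV-algebras, and GBL-algebras are not coherent. Hence none of them has right uniform deductive interpolation or a model completion.
\end{Corollary}

\subsection{Varieties of lattices}

Proposition~\ref{p:monotone} applies to every variety of lattices. So the canonicity assumption in~\cite[Section~5.4]{KM19} can be dropped, for all terms at once.

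\begin{Theorem}
In a coherent variety of lattices, each term of the form $x\mt s(x,\ov{u})$ is $n$-potent for some $n\in\N$.
\end{Theorem}

\begin{Example}
Let $t(x,\ov{u})=x\mt(((((x\jn u_1)\mt u_2)\jn u_3)\mt u_4)\jn u_1)$. In the lattice of subgroups of $\Z^2$, take
\[
u_1=0\times\Z,\quad u_2=\Z(1,2),\quad u_3=\Z\times0,\quad u_4=\Z(1,1).
\]
Then $t$ sends $k\Z\times0$ to $2k\Z\times0$, so no variety containing this lattice is coherent. This covers the variety of modular lattices, which is not closed under canonical extensions~\cite{Har98}.
\end{Example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Coherence without Weak Transitivity}\label{s:example}

We now show that the conclusion of Theorem~\ref{t:bao}(c) cannot be strengthened to EDPC. As in~\cite{Pit92}, our uniform interpolants will be propositional quantifiers. Say that a frame \emph{eliminates quantifiers} if, for each term $\f(x,\y)$, the map
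\[
\ov{Y}\mapsto\bigcup_X\f(X,\ov{Y})
\]
is a term operation of its complex algebra, where $X$ ranges over all subsets of the frame. We first build such a frame with five relations, using points to name finite sets of points. We then reduce to one relation by a variant of Thomason's simulation (see~\cite{KW99}).

Define finite sets $H_n$ of sequences of length $n$ as follows. The set $H_0$ contains only the empty sequence, and
\[
H_{n+1}=\{w\cat S\mid w\in H_n,\ S\subseteq H_{\le n}\},
\]
where $H_{\le n}=H_0\cup\dots\cup H_n$ and $w\cat S$ is $w$ with the single entry $S$ appended. Let $H=\bigcup_nH_n$, and write $|w|$ for the length of $w$. Given $C\subseteq H$, define relations on $H$ by
\begin{align*}
R_1&=\{(w,v)\mid |v|\le|w|+1\}, & R_2&=\{(w,w\cat S)\mid S\subseteq H_{\le|w|}\},\\
R_3&=\{(w\cat S,v)\mid v\in S\}, & R_4&=\{(w\cat S,v)\mid v\in H_{\le|w|}\setminus S\},\\
R_5&=\{(w,w)\mid w\in C\}.
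\end{align*}
No step increases length by more than one. Hence:
\begin{enumerate}
\item[(L)] If $\f$ has modal depth at most $k$, then whether $w\in\f(\ov{X})$ depends only on the intersections of $C$ and of the sets $\ov{X}$ with $H_{\le|w|+k}$.
\end{enumerate}

Enumerate all terms of this signature, with their lists of variables, as $\f_j(x,y_1,\dots,y_{r_j})$ for $j\in\N$. Let $k_j$ be the modal depth of $\f_j$, and let $\emptyset^k$ denote a string of $k$ empty entries. Fix $I\subseteq\N$. We decide whether $v\in C$ by recursion on $|v|$. If all entries of $v$ are empty, then $v\in C$ if and only if $|v|\in I$. Otherwise, let $j$ be the number of entries after the last non-empty entry $T$ of $v$. Put $v\in C$ if and only if $v$ has the form
\begin{equation}\label{eq:code}
v=w\cat\emptyset^{k_j}\cat S_1\cat\cdots\cat S_{r_j}\cat T\cat\emptyset^j
\end{equation}
and $w\in\f_j(X,S_1,\dots,S_{r_j})$ for some $X\subseteq H$. The decomposition~\eqref{eq:code} is unique if it exists. Since $|w|+k_j<|v|$, the recursion is well defined by (L). Let $\mathfrak{H}_I$ be the resulting frame.

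\begin{Lemma}\label{l:qe5}
$\mathfrak{H}_I$ eliminates quantifiers.
\end{Lemma}

\begin{proof}
Put $N_y(x)=\Diamond_2(\Box_3y\mt\Box_4\neg y\mt x)$. A point $w\cat S$ lies in $\Box_3Y\cap\Box_4\neg Y$ exactly when $S=Y\cap H_{\le|w|}$. Therefore
\[
w\in N_Y(X)\iff w\cat(Y\cap H_{\le|w|})\in X.
\]
Fix $j$, write $k=k_j$ and $r=r_j$, and consider the term
\[
\psi(\y)=N_0^{k}\,N_{y_1}\cdots N_{y_r}\,N_1\,N_0^{j}(\Diamond_51),
\]
where the subscripts $0$ and $1$ of $N$ are the Boolean constants. As $\Diamond_51=C$, we have $w\in\psi(\ov{Y})$ if and only if $C$ contains the sequence~\eqref{eq:code} with
\[
S_i=Y_i\cap H_{\le|w|+k+i-1}\quad\text{and}\quad T=H_{\le|w|+k+r}\neq\emptyset.
\]
This holds if and only if $w\in\f_j(X,\ov{S})$ for some $X$. The sets $S_i$ and $Y_i$ agree on $H_{\le|w|+k}$, so by (L) it holds if and only if $w\in\f_j(X,\ov{Y})$ for some $X$.
\end{proof}

Let $\mathfrak{U}_I$ be the frame on $U=(H\times\{1,\dots,5\})\cup\{*\}$ whose single relation consists of the arrows
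\begin{gather*}
(w,i)\to(v,i)\ \text{ for }(w,v)\in R_i,\qquad (w,i)\to(w,i-1)\ \text{ for }i\ge2,\\
(w,1)\to(w,5),\qquad (w,1)\to *.
\end{gather*}
The \emph{components} of $X\subseteq U$ are the sets $X_i=\{w\mid(w,i)\in X\}$ for $1\le i\le5$, together with the set $X_0$, which is $H$ if $*\in X$ and empty otherwise.

The point $*$ is the only one without successors, and the shortest path from $(w,i)$ to $*$ has length $i$. So the terms $c_0=\Box0$ and $c_i=\bd^ic_0\mt\neg\bd^{i-1}c_0$ define $\{*\}$ and $H\times\{i\}$, respectively.

\begin{Lemma}\label{l:simulation}
Let $G(\ov{Y})\subseteq H$ be the value of a fixed term in $\mathfrak{H}_I^+$ at the components of subsets $\ov{Y}$ of $U$. For $1\le i\le5$, the map $\ov{Y}\mapsto G(\ov{Y})\times\{i\}$ is a term operation of $\mathfrak{U}_I^+$.
\end{Lemma}

\begin{proof}
If $i'$ follows $i$ in the cyclic order of $1,\dots,5$, then $Z\times\{i'\}=c_{i'}\mt\Diamond(Z\times\{i\})$. So, for each term, it suffices to treat one value of $i$. We argue by induction on the term. For components, $Y_i\times\{i\}=c_i\mt Y$ if $i\ge1$, and $Y_0\times\{1\}=c_1\mt\Diamond(c_0\mt Y)$. Boolean operations are computed relative to $c_i$. Finally, $(\Diamond_iZ)\times\{i\}=c_i\mt\Diamond(Z\times\{i\})$.
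\end{proof}

\begin{Lemma}\label{l:qe1}
$\mathfrak{U}_I$ eliminates quantifiers.
\end{Lemma}

\begin{proof}
Boolean operations act componentwise. Also $(\Diamond X)_0=\emptyset$, and
\[
(\Diamond X)_1=\Diamond_1X_1\cup X_5\cup X_0,\qquad(\Diamond X)_i=\Diamond_iX_i\cup X_{i-1}\quad(i\ge2).
\]
So each component of $\f(X,\ov{Y})$ is given by a term of $\mathfrak{H}_I^+$ in the components of $X$ and $\ov{Y}$. Let $E(\ov{Y})=\bigcup_X\f(X,\ov{Y})$. As $X$ varies, $X_1,\dots,X_5$ range independently over all subsets of $H$, and $X_0$ ranges independently over $\{\emptyset,H\}$. Apply Lemma~\ref{l:qe5} five times and take the join over the two values of $X_0$. This shows that each component of $E(\ov{Y})$ is given by a term in the components of $\ov{Y}$.

By Lemma~\ref{l:simulation}, $E(\ov{Y})\mt c_i$ is a term operation for $1\le i\le5$. Whether $*\in E(\ov{Y})$ depends only on which of the sets $\ov{Y}$ contain $*$, so $E(\ov{Y})\mt c_0$ is the meet of $c_0$ with a Boolean term. The join of these six terms defines $E$.
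\end{proof}

\begin{Theorem}\label{t:example}
The varieties $\V_I$ generated by the algebras $\mathfrak{U}_I^+$, for $I\subseteq\N$, are pairwise distinct. Each admits left and right uniform deductive interpolation, and hence is coherent. None is weakly transitive.
\end{Theorem}

\begin{proof}
Let $B_k(p)$ be the set of points of $\mathfrak{U}_I$ reachable from $p$ in at most $k$ steps, so that $p\in\boxdot^kX$ if and only if $B_k(p)\subseteq X$. Put $U_n=(H_{\le n}\times\{1,\dots,5\})\cup\{*\}$. For $p=(w,i)$, we have
\begin{equation}\label{eq:balls}
B_k(p)\subseteq U_{|w|+k}\qquad\text{and}\qquad U_{|w|+1}\subseteq B_9(p).
\end{equation}
For the second inclusion, move to $(w,1)$ in at most four steps. Then either step to $*$, or follow $R_1$ once and move to the required copy in at most four more steps. By~\eqref{eq:balls}, the sets $B_k(p)$ are finite and their union is the infinite set $U$. They therefore increase strictly. For $X=B_k(p)$ we get $p\in\boxdot^kX\setminus\boxdot^{k+1}X$, so $\V_I$ is not weakly transitive.

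By Lemma~\ref{l:qe1}, each term $\f(\x,\y)$ has an associated term $\exists\x\,\f$ in the variables $\y$ that defines $\bigcup_{\ov{X}}\f(\ov{X},\ov{Y})$ in $\mathfrak{U}_I^+$. Put $\forall\z\,\psi=\neg\exists\z\,\neg\psi$. Since $\mathfrak{U}_I^+$ generates $\V_I$, for all $\f(\x,\y)$ and $\psi(\y,\z)$,
\begin{equation}\label{eq:adjoint}
\V_I\models\exists\x\,\f\le\psi\iff\V_I\models\f\le\psi\iff\V_I\models\f\le\forall\z\,\psi.
\end{equation}
Every finite set of equations is equivalent to one equation $\f\eq1$. Hence~\eqref{eq:ldt}, \eqref{eq:adjoint}, and compactness show that $\forall\z\,\psi\eq1$ is a left uniform interpolant of $\psi\eq1$.

For right uniform interpolation, we first show that for every $k\in\N$,
\begin{equation}\label{eq:key}
\V_I\models\boxdot^{9k}\,\exists\x\,{\boxdot^9}\f\ \le\ \exists\x\,{\boxdot^k}\f.
\end{equation}
Each $p\in U$ has a point $q\in B_{9k}(p)$ with $B_k(p)\subseteq B_9(q)$. For $p=*$, take $q=*$. For $p=(w,i)$, take any $q=(v,1)$ with $|v|=|w|+k$ and use~\eqref{eq:balls}. Now suppose that $p$ belongs to the left-hand side of~\eqref{eq:key}, evaluated at $\ov{Y}$. Then $q$ belongs to $\exists\x\,{\boxdot^9}\f$, so $B_9(q)\subseteq\f(\ov{X},\ov{Y})$ for some $\ov{X}$. Hence $B_k(p)\subseteq\f(\ov{X},\ov{Y})$, and $p$ belongs to the right-hand side.

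Put $\delta(\y)=\exists\x\,{\boxdot^9}\f$. As $\boxdot^9\f\le\delta$, we have $\{\f\eq1\}\mdl{\V_I}\delta\eq1$. Suppose that $\{\f\eq1\}\mdl{\V_I}\psi(\y,\z)\eq1$. By~\eqref{eq:ldt}, $\V_I\models\boxdot^k\f\le\psi$ for some $k$. Then~\eqref{eq:adjoint} and~\eqref{eq:key} give $\V_I\models\boxdot^{9k}\delta\le\psi$, and so $\{\delta\eq1\}\mdl{\V_I}\psi\eq1$. Thus $\delta\eq1$ is a right uniform interpolant of $\f\eq1$, and $\V_I$ is coherent by Theorem~\ref{t:KM}.

Finally, $\Box_30\mt\Box_40$ defines the empty sequence in $\mathfrak{H}_I$. So $\Box_30\mt\Box_40\mt N_0^n(\Diamond_51)$ is non-empty if and only if $n\in I$. The translation in Lemma~\ref{l:simulation} does not depend on $I$, and turns this term into a variable-free term $\theta_n$ such that $\V_I\models\theta_n\eq0$ if and only if $n\notin I$. Hence the varieties are pairwise distinct.
\end{proof}

These varieties also show that Theorem~\ref{t:general} applies to a given term in cases where the earlier criteria do not.

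\begin{Example}
Let $\V$ be the join of $\V_I$ and the variety $\W$ of $\lgc{KTB}$-algebras. By J\'onsson's lemma, each subdirectly irreducible member of $\V$ lies in $\V_I$ or $\W$. So the equation $\bd^5\Box0\eq1$ defines $\V_I$ within $\V$. This equation has no variables and is therefore inherited by extensions. If $\V$ satisfied (FE) for $\boxdot$, then so would $\V_I$, contradicting Corollary~\ref{c:hereditary} and Theorem~\ref{t:example}. However, $\W$ is cyclic and not weakly transitive. It thus satisfies (2) but not (1) of Theorem~\ref{t:general} for $\boxdot$, and $\V$ is not coherent.
\end{Example}

We do not know whether a coherent modal logic with the finite model property must be weakly transitive.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
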